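\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\srE}{{\mathscr E}}
\newcommand{\srM}{{\mathscr M}}
\newcommand{\srR}{{\mathscr R}}
\newcommand{\srW}{{\mathscr W}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\tch}{\widetilde{\rm ch}}
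\newcommand{\gr}{{\rm gr}}

\title{Spectral Covers of Local Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the image of the Hitchin map of a smooth projective
variety of any dimension: which spectral covers come from local systems? We
answer this question for all covers, with arbitrary multiplicities, whose
support is nonsingular in codimension one and whose normalization is
nonsingular in codimension two. Such a cover comes from a local system exactly
when two conditions hold. The normalization must be immersed in the cotangent
bundle outside codimension three, and its unramified locus must carry a local
system of the prescribed rank with monodromy $(-1)^{e-1}$ around each divisor
of ramification index $e$. Examples show that each condition can fail.
\end{abstract}

\tableofcontents

\section{Introduction}

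Let $X$ be a smooth connected complex projective variety of dimension $n$. Non
abelian Hodge theory \cite{Corlette,Simpson92} attaches to a semisimple local
system of rank $r$ on $X$ a polystable Higgs bundle $(E,\theta)$ with vanishing
rational Chern classes. The eigenvalues of $\theta$ sweep out a compact
$n$-dimensional cycle in the cotangent bundle, and we get the {\em Hitchin map}
\[
\boxed{
\left(\begin{array}{c}\text{semisimple local systems}\\
\text{of rank $r$ on $X$}\end{array}\right)
\longrightarrow
\left(\begin{array}{c}\text{compact effective $n$-cycles in $T^*X$}\\
\text{of degree $r$ over $X$}\end{array}\right)
}
\]
Call a cycle {\em realizable} if it lies in the image. The left side depends
only on $\pi_1(X)$, while the right side consists of multivalued holomorphic
one-forms. To describe the image is to say which of these forms are accounted
for by the fundamental group.

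On a curve every cycle is realizable \cite{Hitchin,BNR}. In higher dimension
the Hitchin map is proper \cite{Simpson94}, but it need not be onto: Bogomolov
and de Oliveira \cite{BdO} found simply connected surfaces with nontrivial
spectral covers of degree two. Donagi and Markman \cite{DM} studied spectral
covers as Lagrangian subvarieties and built integrable systems from them. Chen
and Ng\^o \cite{CN} introduced the {\em spectral base}, whose points are the
cycles above, and conjectured that each of its points comes from a Higgs
bundle. This was proved for surfaces by Song and Sun \cite{SongSun}, and in rank
two by He and Liu \cite{HeLiu}. These existence results put no condition on the
Chern classes, so they do not produce local systems. The difficulty is the
equation $c_2(E)=0$.

Our main result is Theorem \ref{mainth}. Write a cycle as $Z=\sum m_i\Sigma_i$,
with support $\Sigma$ and normalization $L=\coprod L_i$. A {\em spin local
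system} on $L_i$ is a local system on the locus where $L_i\to X$ is \'etale,
with scalar monodromy $(-1)^{e-1}$ around each divisor of ramification index
$e$. Suppose that $\Sigma$ is nonsingular in codimension one and $L$ is
nonsingular in codimension two. The theorem says that $Z$ is realizable if and
only if
\begin{itemize}
\item $L\to T^*X$ is an immersion outside a subset of codimension three, and
\item each $L_i$ has a spin local system of rank $m_i$.
\end{itemize}
Thus the answer is purely topological whenever the singularities of $\Sigma$
have codimension at least three. The ``if'' direction also allows $\Sigma$ to
cross itself along divisors. We know of no earlier criterion of this kind in
arbitrary rank and dimension. We do not determine the whole image: covers with
worse singularities in codimension one or two remain open, as discussed in
Section \ref{remaining}.

The proof rests on the fact that $\Sigma$ is Lagrangian. For an immersed
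Lagrangian the relative Todd class of $L\to X$ is just $e^{-R/2}$, where $R$ is
the ramification divisor. Points where the immersion fails give a correction
term, with the same sign as the one in the Bogomolov inequality. Given a
realization of $Z$, we filter its spectral sheaf along $\Sigma$ so that the
associated graded is a semistable Higgs sheaf on $L$. All the terms in the
resulting formula for $\ch_2(E)$ then have one sign, so they all vanish.

In the other direction, a spin local system gives a bundle on $L$ whose direct
image has vanishing Chern classes. This direct image may be unstable. We extend
it to a formal family of $\lambda$-connections and then change the lattice to
make the fiber at $\lambda=0$ semistable.

Several ingredients come from earlier work. The quantization of a smooth
Lagrangian, with its twist by half-forms, is due to Kashiwara \cite{Kashiwara}
and D'Agnolo and Schapira \cite{DS}; see also \cite{BGKP}. We reprove the version
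that we need. Our filtration is obtained by the destabilizing modifications of
Simpson \cite{Simpson10}, and the change of lattice is Langton's
\cite{Langton,Langer}. On curves, the passage from spin local systems to local
systems is familiar from spectral networks \cite{GMN}. Floer theory gives
related links between Lagrangians near the zero section and the fundamental
group \cite{AI,SV}. The role of codimension three parallels the theorem of
Kashiwara and Vilonen \cite{KV}, although we only need the Lefschetz theorem.

\bigskip

The paper is organized as follows. Section \ref{prelim} fixes notation and
states the results that we quote. In Section \ref{setup} we state the Main
Theorem and reduce its first two parts to surfaces. Section \ref{sec-ch} computes
the Chern character of a direct image. The necessity of the two conditions is
proved in Section \ref{sec-nec} and their sufficiency in Section
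\ref{sec-quant}. The last section contains applications and examples.

\section{Preliminaries}\label{prelim}

We first describe spectral cycles. We then collect the facts about Higgs bundles
and $\lambda$-connections that will be used, and recall the algebra of
microlocal operators.

\subsection{Spectral cycles}

Throughout, $n\geq 2$ and $H$ is an ample divisor on $X$. Stability means slope
stability, and Chern classes are taken in rational cohomology unless we say
otherwise. Put $M=T^*X$, with projection $p:M\to X$ and symplectic form
$\omega$.

A {\em spectral cycle} is a sum $Z=\sum m_i\Sigma_i$ with $m_i>0$, where the
$\Sigma_i\subset M$ are distinct irreducible projective subvarieties of
dimension $n$. Since $p$ is affine, they are finite over $X$. We write
\[
\Sigma=\bigcup\Sigma_i,\qquad \iota:L=\coprod L_i\to M,\qquad
\pi=p\circ\iota:L\to X
\]
for the support, its normalization, and the projection. The tautological
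one-form of $M$ becomes closed on a projective resolution of $L$. Hence
\begin{equation}\label{isotropic}
\iota^*\omega=0\quad\text{on the nonsingular locus } L_{\rm reg}.
\end{equation}

If $Z$ has degree $r$ over $X$, then near a general point of $X$ it is the sum
of the graphs of $r$ one-forms. Their elementary symmetric functions are
bounded, so they extend to sections
\[
a_k(Z)\in H^0(X,{\rm Sym}^k\Omega^1_X),\qquad 1\leq k\leq r.
\]
These determine $Z$, by unique factorization. The tuples so obtained form a
closed subvariety $B_r(X)$ of $\bigoplus_k H^0(X,{\rm Sym}^k\Omega^1_X)$, the
spectral base \cite{CN}.

A Higgs sheaf $(E,\theta)$ is the same as a coherent sheaf $F$ on $M$ with proper
support, with $E=p_*F$. Its spectral cycle $Z(E)$ is the $n$-dimensional cycle
of $F$. It is additive in exact sequences, and the $a_k(Z(E))$ are, up to sign,
the coefficients of the characteristic polynomial of $\theta$.

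\subsection{Higgs bundles and local systems}

For a bundle $W$ of rank $m$ on a surface put $\Delta(W)=c_1(W)^2-2m\,\ch_2(W)$.

\begin{theorem}[Corlette, Simpson]\label{nah}
The following hold on a polarized smooth projective variety of dimension $n$.
\begin{enumerate}
\item Semisimple local systems correspond to polystable Higgs bundles with
$\ch_1\cdot H^{n-1}=\ch_2\cdot H^{n-2}=0$. The correspondence respects direct
sums and pullbacks, and unitary local systems have zero Higgs field.
\item A semistable torsion-free Higgs sheaf whose Chern classes all vanish is a
successive extension of stable Higgs bundles with vanishing Chern classes.
\item If $n=2$ and $W$ is a stable Higgs bundle, then $\Delta(W)\geq 0$. If
equality holds, $W$ has a smooth connection whose curvature is a two-form times
the identity.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Section 1 and Theorem 2]{Simpson92} for the first two parts, and
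\cite[Theorem 1 and Proposition 3.4]{Simpson88} for the third.
\end{proof}

A spectral cycle is {\em realizable} if it is $Z(E)$ for a Higgs bundle as in
part 1. By part 2, the cycle of any semistable torsion-free Higgs sheaf with
vanishing Chern classes is realizable.

\subsection{Formal $\lambda$-connections}

Let $\srR\subset{\mathcal D}_X[\lambda]$ be the subring generated by
$\Oo_X[\lambda]$ and $\lambda T_X$. An $\srR$-module is a sheaf with an
integrable $\lambda$-connection, and its reduction modulo $\lambda$ is a Higgs
sheaf.

We use Langton's theorem in the form given by Langer \cite[Theorem 5.1]{Langer}
for modules over a Lie algebroid. Let $\srE$ be a vector bundle on
$X\times{\rm Spec}\,\cc[[\lambda]]$ with an integrable $\lambda$-connection, and
suppose its generic fiber is semistable. Then there is a coherent submodule
$\srE'\subset\srE$ with the same generic fiber such that $\srE'/\lambda\srE'$ is
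a semistable torsion-free Higgs sheaf.

\begin{proposition}\label{langton}
Let $E$ be a Higgs bundle with vanishing Chern classes. Suppose that it extends
to a compatible system of locally free $\Oo_X[\lambda]/\lambda^k$-modules with
integrable $\lambda$-connection, $k\geq1$, in the analytic topology. Then $Z(E)$
is realizable.
\end{proposition}
\begin{proof}
A $\lambda$-connection is a splitting of an extension of coherent sheaves. So
GAGA and Grothendieck's existence theorem give a bundle $\srE$ as above with
special fiber $E$. Dividing by $\lambda$ gives a flat connection on the generic
fiber. Every coherent subsheaf preserved by it has degree zero, so the generic
fiber is semistable.

Take $\srE'$ from Langton's theorem and put $T=\srE/\srE'$. There is an exact
sequence of Higgs sheaves
\[
0\to\ker(\lambda|_T)\to\srE'/\lambda\srE'\to E\to T/\lambda T\to0 .
\]
The class $[T/\lambda T]-[\ker(\lambda|_T)]$ in the Grothendieck group of Higgs
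sheaves is additive in $T$, and is zero when $\lambda T=0$. Our $T$ is killed by
a power of $\lambda$, so the class is zero. Thus $\srE'/\lambda\srE'$ has the
same spectral cycle and Chern classes as $E$. Apply part 2 of Theorem \ref{nah}.
\end{proof}

\subsection{Microlocal operators}

The ring $p^{-1}\srR$ is contained in a sheaf of $\cc[[\lambda]]$-algebras $\srW$
on the complex manifold $M$, with $\srW/\lambda\srW=\Oo_M$. This is the algebra
$\widehat{\srW}(0)$ of \cite{KS}. Coordinates $x$ on $X$, with dual coordinates
$\xi$, identify $\srW$ with $\Oo_M[[\lambda]]$ under the product
\begin{equation}\label{star}
a\star b=\sum_\alpha\frac{\lambda^{|\alpha|}}{\alpha!}\,
\partial_\xi^\alpha a\;\partial_x^\alpha b .
\end{equation}
The operator $\lambda\,\partial/\partial x_i$ has symbol $\xi_i$. Coordinate
changes act on symbols, at each order in $\lambda$, by differential operators.

The product \eqref{star} is homogeneous when $\lambda$ and $\xi$ have weight one,
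so
\[
\varepsilon=\lambda\,\partial_\lambda+\sum_i\xi_i\,\partial_{\xi_i}
\]
is a derivation. On $\srR\subset{\mathcal D}_X[\lambda]$ it is the intrinsic
derivation $\lambda\,d/d\lambda$. A differential operator is determined by its
values on polynomial symbols, so $\varepsilon$ does not depend on the
coordinates.

\section{Main setup and results}\label{setup}

In this section we define spin local systems and state the Main Theorem. We then
show that its first two parts follow from the case $n=2$.

\subsection{Spin local systems}

Let $L^o\subset L$ be the open set where $\pi$ is \'etale. On $L_{\rm reg}$ the
Jacobian of $\pi$ vanishes along the ramification divisor
\[
R=\sum_j(e_j-1)R_j ,
\]
where $e_j$ is the ramification index along the prime divisor $R_j$. Thus
$\Oo(R)=K_L\otimes\pi^*K_X^{-1}$, and $L^o$ is the complement of $R$ in
$L_{\rm reg}$.

\begin{definition}
A {\em spin local system} on $L_i$ is a complex local system on $L^o\cap L_i$
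whose monodromy around each $R_j\subset L_i$ is $(-1)^{e_j-1}$ times the identity.
\end{definition}

For example, a square root of $\Oo(R)$ on $L_{\rm reg}$ gives one of rank one,
spanned by the square roots of the canonical section.

\subsection{The Main Theorem}

We consider two conditions on a spectral cycle $Z=\sum m_i\Sigma_i$.
\begin{itemize}
\item[(I)] Outside a closed subset of codimension at least three, $L$ is
nonsingular and $\iota:L\to M$ is an immersion.
\item[(S)] Each $L_i$ has a spin local system of rank $m_i$.
\end{itemize}
Their necessity will be proved under the following assumption.

\begin{hypothesis}\label{mainhyp}
The support $\Sigma$ is nonsingular in codimension one, and its normalization $L$
is nonsingular in codimension two.
\end{hypothesis}

\begin{theorem}\label{mainth}
Let $Z$ be a spectral cycle on $X$.
\begin{enumerate}
\item If {\rm (I)} and {\rm (S)} hold, then $Z$ is realizable.
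\item Conversely, if $Z$ is realizable and satisfies Hypothesis \ref{mainhyp},
then {\rm (I)} and {\rm (S)} hold.
\item Suppose that $Z=\Sigma$ is irreducible, $L$ is nonsingular and {\rm (I)}
holds. For each line bundle $N$ on $L$ with $2c_1(N)=R$ in $H^2(L,\qq)$, the Higgs
bundle $\pi_*N$ corresponds to an irreducible local system. Distinct $N$ give
distinct local systems. Under Hypothesis \ref{mainhyp}, these make up the whole
fiber of the Hitchin map over $Z$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to surfaces}

Suppose $n\geq3$ and $L$ is nonsingular in codimension two. Let $Y$ be a general
member of $|dH|$ with $d$ large. By the Bertini theorems, $Y$ is transverse to
$\pi$ on $L_{\rm reg}$, the variety $L_Y=\pi^{-1}(Y)$ is normal and nonsingular in
codimension two, and each $L_Y\cap L_i$ is irreducible. Restriction of covectors
gives a map $\iota_Y:L_Y\to T^*Y$ and a spectral cycle
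\[
Z_Y=\sum m_i\,(\iota_Y)_*[L_Y\cap L_i],\qquad a_k(Z_Y)=a_k(Z)|_Y .
\]

\begin{proposition}\label{reduction}
The map $\iota_Y$ is the normalization of the support of $Z_Y$, and Hypothesis
\ref{mainhyp} passes from $Z$ to $Z_Y$. Each of the three properties {\rm (I)},
{\rm (S)} and realizability holds for $Z$ if and only if it holds for $Z_Y$.
\end{proposition}
\begin{proof}
Let $h$ be a local equation of $Y$. At a point of $L_Y\cap L_{\rm reg}$ we claim
that $d\iota$ and $d\iota_Y$ have the same kernel. One inclusion is clear. If
$d\iota_Y(v)=0$, then $d\iota(v)$ is a vertical vector of the form $c\,dh$. By
\eqref{isotropic}, $c\,dh$ vanishes on the image of $d\pi$, so $c=0$ by
transversality. This proves the claim. A general $Y$ meets the non-immersion
locus properly, and meets each of its positive-dimensional components. The
assertion about (I) follows.

The pairs of distinct points $q,q'\in\Sigma$ over one point $x\in X$ form a
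variety of dimension at most $n$. The requirements $h(x)=0$ and
$dh(x)\in\cc\,(q-q')$ are $n$ independent linear conditions on $Y$. So for
general $Y$, only finitely many pairs of points of $\Sigma\cap p^{-1}(Y)$ are
identified in $T^*Y$. In particular $\iota_Y$ is birational onto its image. By
the claim, this image is nonsingular away from a finite set and the image of
${\rm Sing}(\Sigma)\cap p^{-1}(Y)$. This proves the first sentence.

We have $L_Y^o=L^o\cap L_Y$, and the ramification divisor of $L_Y$ is the
restriction of $R$. The Lefschetz theorem for quasi-finite maps
\cite[Part II, 1.2]{GM} says that a connected nonsingular variety of dimension at
least three, mapping to projective space with finite fibers, has the same
fundamental group as the preimage of a general hyperplane. Apply it to each
$L^o\cap L_i$. Every $R_j$ meets $L_Y$, generically transversally, so spin local
systems correspond.

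If $Z$ is realizable, then so is $Z_Y$, by restriction. Conversely, a semisimple
local system realizing $Z_Y$ extends to $X$, since $\pi_1(Y)=\pi_1(X)$. The cycle
$Z'$ of the extension has $a_k(Z')|_Y=a_k(Z)|_Y$. So it remains to see that
restriction of symmetric differentials of degree $k\leq r$ is injective. Its
kernel vanishes provided that
\[
H^0(X,{\rm Sym}^k\Omega^1_X(-Y))=0,\qquad
H^0(Y,{\rm Sym}^{k-1}\Omega^1_X(-Y)|_Y)=0 .
\]
Both hold for large $d$. For the second, use the vanishing of
$H^0({\rm Sym}^{k-1}\Omega^1_X(-Y))$ and $H^1({\rm Sym}^{k-1}\Omega^1_X(-2Y))$ on
$X$.
\end{proof}

\section{The Chern character of a direct image}\label{sec-ch}

In this section $L$ is nonsingular and $\iota$ is an immersion in codimension
one. We compute the Chern character of a direct image from $L$, and deduce part 3
of the Main Theorem.

\subsection{The relative Todd class}

The sheaf $\Qq=\Omega^1_{L/M}$ is supported exactly where $\iota$ is not an
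immersion. Let $[\Qq]$ be its cycle in codimension two. For a coherent sheaf $W$
on $L$ put
\[
\tch(W)=\ch(W)\,e^{-R/2}.
\]

\begin{proposition}\label{grr}
We have
\[
\ch(\pi_*W)=\pi_*\Big(\tch(W)\cdot\big(1-\tfrac1{24}[\Qq]+\cdots\big)\Big),
\]
where the omitted terms have codimension at least three. If $\iota$ is an
immersion, then $\ch(\pi_*W)=\pi_*\tch(W)$.
\end{proposition}
\begin{proof}
Identify $T_M$ with $\Omega^1_M$ using $\omega$. By \eqref{isotropic} we get a
complex
\begin{equation}\label{selfdual}
0\to T_L\to\iota^*T_M\to\Omega^1_L\to0 .
\end{equation}
It is exact where $\iota$ is an immersion, and its last cohomology sheaf is $\Qq$.
Localize at a point of codimension two. We then have a free complex of length
two, with cohomology of finite length, over a regular local ring of dimension
two. By the acyclicity lemma \cite{PS} it is a resolution of $\Qq$.

The bundle $\iota^*T_M$ is an extension of $\pi^*T_X$ by $\pi^*\Omega^1_X$. So the
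class of \eqref{selfdual} is $V+V^\vee$, where $V=T_L-\pi^*T_X$. This gives
$2\ch_2(V)=[\Qq]$. For an immersion it gives $\ch_{2k}(V)=0$ for all $k$.

Now $\log\big(t/(1-e^{-t})\big)=t/2-t^2/24+\cdots$ has no odd terms after the
first. Hence $\log{\rm td}(V)=-R/2-\ch_2(V)/12+\cdots$, where the remaining terms
are multiples of $\ch_4(V),\ch_6(V),\ldots$. Both statements follow from the
Grothendieck--Riemann--Roch theorem.
\end{proof}

\begin{remark}
On a surface the simplest point of non-immersion is the open Whitney umbrella
\cite{Givental},
\[
(z,u)\mapsto(x_1,x_2,\xi_1,\xi_2)=(z^2,\,u,\,\tfrac32zu,\,z^3),
\]
where $\Qq$ has length one. If $2c_1(N)=R$ and $N$ is a line bundle, the
proposition gives $c_2(\pi_*N)={\rm length}(\Qq)/24$.
\end{remark}

\subsection{The fiber over a reduced cover}\label{fiber}

We prove part 3 of Theorem \ref{mainth}. By (I) we have $[\Qq]=0$. For a line
bundle $N$ put $\gamma=c_1(N)-R/2$. The map $\pi$ is finite and flat, so $\pi_*N$
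is a Higgs bundle, with spectral sheaf $\iota_*N$. By Proposition \ref{grr},
\begin{equation}\label{linebundle}
\ch_1(\pi_*N)=\pi_*\gamma,\qquad \ch_2(\pi_*N)=\tfrac12\pi_*(\gamma^2).
\end{equation}
The spectral sheaf has length one at the generic point of $\Sigma$. Thus every
nonzero Higgs subsheaf has full rank, and $\pi_*N$ is stable. If $\gamma=0$ it
corresponds to an irreducible local system. An isomorphism
$\pi_*N\cong\pi_*N'$ of Higgs bundles is linear over the function field of
$\Sigma$, hence over $\Oo_L$. So $N$ is determined.

Now assume Hypothesis \ref{mainhyp} and let $E$ realize $\Sigma$. Its spectral
sheaf is Cohen--Macaulay and has generic length one. It is therefore an
$\Oo_\Sigma$-module, invertible on $\Sigma_{\rm reg}$. Extend it from
$\Sigma_{\rm reg}$ to a line bundle $N$ on $L$. The Higgs bundles $E$ and
$\pi_*N$ agree outside codimension two, so they are isomorphic. By
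\eqref{linebundle},
\[
\gamma\cdot(\pi^*H)^{n-1}=\gamma^2\cdot(\pi^*H)^{n-2}=0 .
\]
Since $\pi^*H$ is ample, the Hodge index theorem gives $\gamma=0$. \qed

\section{Necessity on a surface}\label{sec-nec}

Here $n=2$ and Hypothesis \ref{mainhyp} holds. So $L$ is nonsingular and $\Sigma$
has finitely many singular points. Let $E$ realize $Z$, with spectral sheaf $F$.
When there are multiplicities, $F$ need not be an $\Oo_\Sigma$-module. We first
replace it by a semistable Higgs bundle on $L$, and then compare Chern numbers.

\subsection{A filtration along the spectral cover}

Let $\Ii\subset\Oo_M$ be the ideal of $\Sigma$. For a coherent sheaf $G$ on $M$
supported on $\Sigma$, put $\deg G=c_1(p_*G)\cdot H$. Call a decreasing filtration
$\{F^j\}_{j\in\zz}$ of $F$ by coherent subsheaves {\em admissible} if
\[
F^j=F\ \ (j\ll0),\qquad F^j=0\ \ (j\gg0),\qquad \Ii F^j\subset F^{j+1}.
\]
The $\Ii$-adic filtration is an example. The sheaf $\gr F=\bigoplus F^j/F^{j+1}$
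is a graded module over $\bigoplus\Ii^k/\Ii^{k+1}$.

\begin{lemma}\label{filtration}
There is an admissible filtration such that $\gr F$ is pure of dimension two and
every graded submodule of $\gr F$ has degree at most zero.
\end{lemma}
\begin{proof}
Since $\deg F=0$, the sum $\Phi=\sum_j\deg F^j$ has finitely many nonzero terms.
It is an integer, and $\Phi\leq0$ because $E$ is semistable. Choose an admissible
filtration with $\Phi$ maximal. Replacing each $F^j$ by its saturation in $F$
preserves admissibility and does not decrease $\Phi$. So we may assume that
$\gr F$ is pure.

Let $G=\bigoplus G^j$ be a graded submodule. Define $F_1^{j+1}$ to be the preimage
of $G^j$ in $F^j$. This is an admissible filtration, because $\Ii/\Ii^2$ maps $G^j$
into $G^{j+1}$. Its invariant is $\Phi+\deg G$. By maximality, $\deg G\leq0$.
\end{proof}

Fix such a filtration and put $W=(\iota^*\gr F)^{\vee\vee}$. This is a graded
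vector bundle on $L$, and its restriction $W_i$ to $L_i$ has rank $m_i$. By
purity the natural map
\begin{equation}\label{hull}
\gr F\longrightarrow\iota_*W
\end{equation}
is injective. Its cokernel has finite length.

Since $\Sigma_{\rm reg}$ is Lagrangian, $\omega$ identifies $\Ii/\Ii^2$ there with
the tangent bundle. The commuting action of $\Ii/\Ii^2$ on $\gr F$ therefore
defines a Higgs field on $W$ away from finitely many points. It extends over those
points, and it raises the grading by one.

\begin{lemma}\label{semistable}
Each $W_i$ is a semistable Higgs bundle with respect to $\pi^*H$, and
$\tch_1(W_i)\cdot\pi^*H=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{grr}, $\deg\iota_*W'=\tch_1(W')\cdot\pi^*H$ for any sheaf $W'$
on $L$. On $L_i$, the ratio of this number to the rank differs from the usual
slope by a constant.

Let $W'\subset W_i$ be the largest Higgs subsheaf of maximal slope. The
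$\cc^*$-action given by the grading rescales the Higgs field, so it permutes the
Higgs subsheaves. Hence $W'$ is graded. Put $G=\gr F\cap\iota_*W'$. It is
generically preserved by $\Ii/\Ii^2$. The quotient $\gr F/G$ embeds in the pure
sheaf $\iota_*(W/W')$, so $G$ is preserved everywhere. By Lemma \ref{filtration},
\[
\tch_1(W')\cdot\pi^*H=\deg G\leq0 .
\]
Thus $\tch_1\cdot\pi^*H\leq0$ for every Higgs subsheaf of $W_i$, including $W_i$
itself. The sum of these numbers for the $W_i$ is $\deg F=0$. So each is zero, and
the lemma follows.
\end{proof}

\subsection{The case of equality}

\begin{proposition}\label{necessity}
The map $\iota$ is an immersion, and each $L_i$ has a spin local system of rank
$m_i$.
\end{proposition}
\begin{proof}
Take a Jordan--H\"older filtration of each $W_i$, and let $W_{ik}$ be the double
duals of its factors. They are stable Higgs bundles, of ranks $m_{ik}$ with
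$\sum_km_{ik}=m_i$. Put $\gamma_{ik}=c_1(W_{ik})/m_{ik}-R/2$. Then
$\gamma_{ik}\cdot\pi^*H=0$, and
\[
\tch_2(W_{ik})=\frac{m_{ik}}2\gamma_{ik}^2-\frac{\Delta(W_{ik})}{2m_{ik}} .
\]
Enlarging a sheaf by a quotient of finite length can only increase $\ch_2$. So
\eqref{hull} and Proposition \ref{grr} give
\[
0=\ch_2(E)\leq\ch_2(\pi_*W)\leq
\sum_{i,k}\left(\frac{m_{ik}}2\gamma_{ik}^2-\frac{\Delta(W_{ik})}{2m_{ik}}\right)
-\sum_i\frac{m_i}{24}\,{\rm length}(\Qq|_{L_i}).
\]
We have $\gamma_{ik}^2\leq0$ by the Hodge index theorem, and $\Delta(W_{ik})\geq0$
by Theorem \ref{nah}. Hence all terms vanish. This means that $\Qq=0$,
$\gamma_{ik}=0$ and $\Delta(W_{ik})=0$.

By part 3 of Theorem \ref{nah}, $W_{ik}$ has a smooth connection $D$ with
curvature $\alpha\cdot{\rm id}$. Since $\gamma_{ik}=0$, the line bundle $\Oo(R)$
has a smooth connection on $L_i$ with curvature $2\alpha$. Let $\beta$ be its
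connection form on $L^o\cap L_i$, in the trivialization given by the canonical
section. Then $D-\beta/2$ is flat. Near a general point of $R_j=\{z=0\}$ we have
$\beta=(e_j-1)\,dz/z$ plus a smooth form. So $D-\beta/2$ differs there from a
smooth flat connection by $-\frac12(e_j-1)\,dz/z$, and its monodromy is
$(-1)^{e_j-1}$. The direct sum over $k$ is the required spin local system.
\end{proof}

\section{Quantization}\label{sec-quant}

In this section $L$ is nonsingular, $\iota$ is an immersion, and we use the
analytic topology. From a spin local system we construct an
$\iota^{-1}\srW$-module, to whose direct image Proposition \ref{langton} applies.
The method is that of \cite{Kashiwara,DS}. We give the details because we need a
global $\cc[[\lambda]]$-lattice, and need to know its reduction modulo $\lambda$.

\subsection{Local models}

Near a point of $L$ choose coordinates $x$ on $X$. A Lagrangian subspace is
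transverse to one of the coordinate Lagrangian subspaces. So for each $i$ we can
put $(y_i,\eta_i)=(x_i,\xi_i)$ or $(y_i,\eta_i)=(\xi_i,-x_i)$, in such a way that
$y$ is a coordinate system on a small polydisc $U\subset L$. Then $U$ is given by
equations $\eta_i=\partial_ig(y)$, where $\partial_i=\partial/\partial y_i$.

By \eqref{star}, symbols depending only on $y$ multiply as functions. They form a
subalgebra $\Oo_U[[\lambda]]\subset\iota^{-1}\srW$. The symbols
$P_i=\eta_i-\partial_ig(y)$ satisfy
\begin{equation}\label{commutators}
[P_i,P_j]=0,\qquad[P_i,f(y)]=\lambda\,\partial_if .
\end{equation}
The {\em local model} is the module
$\srM=\iota^{-1}\big(\srW/\sum\srW P_i\big)$ on $U$. Let $u$ be the class of $1$.

Dividing by the $P_i$, order by order in $\lambda$, shows that $u$ generates $\srM$
over $\Oo_U[[\lambda]]$. The Koszul complex of the commuting elements $P_i$ reduces
modulo $\lambda$ to a resolution of $\Oo_U$. So $\srM$ has no $\lambda$-torsion and
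$\srM/\lambda\srM=\Oo_U$. It follows that $\srM$ is free over $\Oo_U[[\lambda]]$
with basis $u$.

\begin{lemma}\label{unique}
For two local models $\srM,\srM'$, the homomorphisms $\srM\to\srM'$ form on the
common domain a locally constant sheaf of free $\cc[[\lambda]]$-modules of rank
one. Its generators are isomorphisms.
\end{lemma}
\begin{proof}
Use the coordinates $y$ belonging to $\srM$. The module $\srM'$ is complete and
has no $\lambda$-torsion, and $\srM'/\lambda\srM'$ is invertible over $\Oo_L$. So
$\srM'$ is locally free of rank one over $\Oo_U[[\lambda]]$. We have
$P_i\srM'\subset\lambda\srM'$, and by \eqref{commutators} the operators
$\lambda^{-1}P_i$ define a flat connection on $\srM'$. Homomorphisms from $\srM$
are the same as horizontal sections. In a local generator the connection form is
closed, and exponentiating a primitive gives a horizontal generator.
\end{proof}

\begin{lemma}\label{euler}
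A local model has a $\cc$-linear endomorphism $\nabla$ such that
$\nabla(am)=\lambda\,\varepsilon(a)\,m+a\nabla m$ for all $a\in\srW$ and $m\in\srM$.
\end{lemma}
\begin{proof}
Write $\varepsilon(P_i)u=b_iu$ with $b_i\in\Oo_U[[\lambda]]$. Apply $\varepsilon$
to $[P_i,P_j]=0$ and evaluate on $u$. This gives $\partial_ib_j=\partial_jb_i$.
Choose $h$ with $\partial_ih=-b_i$, and put
$\nabla(au)=\lambda\varepsilon(a)u+ahu$. This is well defined, because
\[
\lambda\varepsilon(P_i)u+P_ihu=\lambda(b_i+\partial_ih)u=0 . \qedhere
\]
\end{proof}

\subsection{The half-form calculation}

Let $P=p_0+\lambda p_1+\cdots$ be a symbol with $p_0|_U=0$. Then $\lambda^{-1}P$
acts on $\srM$, and induces an operator $\overline P$ on $\srM/\lambda\srM$.

Near a point of $L^o$, the Lagrangian is the graph of $dS$ for a function $S$ on
$X$. Call a section of $\srM/\lambda\srM$ {\em distinguished} there if it is killed
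by $\overline P$ for all $P=\lambda v-v(S)$, with $v$ a vector field on $X$. This
notion involves no coordinates and is preserved by isomorphisms of local models.

Define $J\in\Oo_U$ by $\pi^*(dx_1\wedge\cdots\wedge dx_n)=J\,dy_1\wedge\cdots\wedge
dy_n$. It is a local equation of $R$. Let $\bar u$ be the reduction of $u$.

\begin{lemma}\label{halfform}
The distinguished sections are locally the constant multiples of $J^{1/2}\bar u$.
\end{lemma}
\begin{proof}
For $P$ as above put
\[
v_P=\sum_i\left(\frac{\partial p_0}{\partial\xi_i}\frac{\partial}{\partial x_i}
-\frac{\partial p_0}{\partial x_i}\frac{\partial}{\partial\xi_i}\right),\qquad
s_P=p_1-\frac12\sum_i\frac{\partial^2p_0}{\partial x_i\partial\xi_i}.
\]
We restrict both to $U$, to which $v_P$ is tangent. We claim that
\begin{equation}\label{transport}
\overline P(f\bar u)=\big(v_P(f)+\tfrac12{\rm div}(v_P)f+s_Pf\big)\bar u ,
\end{equation}
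where the divergence is taken with respect to $dy_1\wedge\cdots\wedge dy_n$.

For $P=P_i$ both sides are $(\partial_if)\bar u$, and for $P=\lambda$ both are
$f\bar u$. These elements generate the left ideal of all our $P$. Now replace $P$
by $a\star P$, where $a$ has leading term $a_0$. The left side is multiplied by
$a_0$. On $U$ we have
\[
v_{a\star P}=a_0v_P,\qquad {\rm div}(a_0v_P)=a_0\,{\rm div}(v_P)+v_P(a_0),\qquad
s_{a\star P}=a_0s_P-\tfrac12v_P(a_0),
\]
the last by \eqref{star}. So the right side is also multiplied by $a_0$, and
\eqref{transport} follows.

For $P=\xi_i-\partial S/\partial x_i$, use $x$ as coordinates on $L^o$. Then
$v_P=\partial/\partial x_i$, $s_P=0$ and ${\rm div}(v_P)=-\partial\log J/\partial
x_i$. So $f\bar u$ is distinguished exactly when $df=\frac12f\,d\log J$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{sufficiency}
If $L$ is nonsingular, $\iota$ is an immersion and {\rm (S)} holds, then $Z$ is
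realizable.
\end{proposition}
\begin{proof}
Sums of realizable cycles are realizable. So we may assume that $L$ is connected,
with a spin local system $\bV$ of rank $m$. Cover $L$ by open sets $U_a$ with
contractible nonempty intersections, each carrying a local model
$(\srM_a,u_a,\nabla_a,J_a)$. By Lemma \ref{unique} we can choose isomorphisms
$g_{ab}:\srM_b\to\srM_a$ on the overlaps, with $g_{ba}=g_{ab}^{-1}$. We normalize
them in two steps.

First, $c_{ab}=\nabla_a-g_{ab}\nabla_bg_{ab}^{-1}$ is $\srW$-linear, so it is an
element of $\cc[[\lambda]]$. Multiplying $g_{ab}$ by a unit $t\in\cc[[\lambda]]$
adds $\lambda^2t'/t$ to $c_{ab}$. Every element of $\lambda^2\cc[[\lambda]]$ has
this form, so we can arrange that $c_{ab}\in\cc+\cc\lambda$. On a triple overlap,
$w=g_{ab}g_{bc}g_{ca}$ is a unit of $\cc[[\lambda]]$, and
\[
\lambda^2w'/w=\nabla_a-w\nabla_aw^{-1}=c_{ab}+c_{bc}+c_{ca}\in\cc+\cc\lambda .
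\]
Hence $w$ does not depend on $\lambda$.

Second, write $g_{ab}(\bar u_b)=f_{ab}\bar u_a$ modulo $\lambda$. By Lemma
\ref{halfform}, $f_{ab}^2$ is a constant multiple of $J_a/J_b$. Multiplying
$g_{ab}$ by a complex number, we arrange that
\begin{equation}\label{root}
f_{ab}^2=J_a/J_b .
\end{equation}
This does not change $c_{ab}$. We conclude that
\begin{equation}\label{cocycle}
g_{ab}g_{bc}g_{ca}=f_{ab}f_{bc}f_{ca}\in\{\pm1\}.
\end{equation}

The spin local system cancels this sign. Let $\bS_a$ be the rank one local system
on $U_a\cap L^o$ spanned by the branches of $J_a^{1/2}$. Its monodromy around
$R_j$ is $(-1)^{e_j-1}$. So ${\rm Hom}(\bS_a,\bV)$ extends to a local system
$\bV_a$ on $U_a$. By \eqref{root}, multiplication by $f_{ab}$ is an isomorphism
$\bS_b\to\bS_a$. It induces isomorphisms $\bV_b\to\bV_a$, whose triple products are
again the signs \eqref{cocycle}. Therefore the modules $\srM_a\otimes_\cc\bV_a$
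glue to an $\iota^{-1}\srW$-module $\srM_\bV$ on $L$, without $\lambda$-torsion.

The reduction $W=\srM_\bV/\lambda\srM_\bV$ is a vector bundle of rank $m$. Its
transition matrices are $f_{ab}$ times constant matrices. By \eqref{root}, halving
the local forms of a smooth connection on $\Oo(R)$ gives a connection on $W$ with
scalar curvature form. So $\ch(W)=m\,e^{R/2}$. By Proposition \ref{grr}, the Higgs
bundle $E=\pi_*W$ has vanishing Chern classes. Its spectral cycle is $Z$.

Finally, $\pi_*$ is exact because $\pi$ is finite. So the sheaves
$\pi_*(\srM_\bV/\lambda^k\srM_\bV)$ are $\srR$-modules, flat over
$\cc[\lambda]/\lambda^k$, with reduction $E$. They are therefore locally free over
$\Oo_X[\lambda]/\lambda^k$, and Proposition \ref{langton} applies.
\end{proof}

\subsection{Completion of the proof}

In parts 1 and 2 of Theorem \ref{mainth} the variety $L$ is nonsingular in
codimension two. So Proposition \ref{reduction} reduces both parts to $n=2$. On a
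surface, condition (I) says that $L$ is nonsingular and $\iota$ is an immersion.
Part 1 is then Proposition \ref{sufficiency}, and part 2 is Proposition
\ref{necessity}. Part 3 was proved in Section \ref{fiber}. \qed

\section{Further considerations}

We draw consequences for the fundamental group and for the spectral base. We then
show by examples that each of our two conditions can fail, and describe what is
left open.

\subsection{The fundamental group}

A multivalued one-form need not say anything about $\pi_1(X)$, as the examples of
\cite{BdO} show. Under our two conditions it does. The following statement should
be compared with the results of \cite{AI} on special Lagrangians.

\begin{corollary}
Let $\Sigma$ be an irreducible spectral cover, other than the zero section, which
satisfies {\rm (I)} and has a nonzero spin local system. Then $\pi_1(X)$ has a
complex linear representation with infinite image. If $R\neq0$, then $\pi_1(X)$
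contains a non abelian free group.
\end{corollary}
\begin{proof}
Some multiple of $\Sigma$ is realized by a semisimple local system. Its Higgs field
is nonzero, so its monodromy is infinite. Suppose that the monodromy is virtually
solvable. Its Zariski closure is reductive, so the local system becomes a sum of
characters on a finite \'etale cover of $X$. There $\Sigma$ becomes a union of
graphs of one-forms. Hence $\pi$ is \'etale and $R=0$. The Tits alternative gives
the last statement.
\end{proof}

\subsection{Components of the spectral base}

\begin{corollary}
Let $\Sigma$ be a nonsingular connected spectral cover of degree $r$. It is
realizable if and only if the class of $R$ is divisible by two in
$H^2(\Sigma,\zz)/{\rm torsion}$. In that case the image of the Hitchin map contains
every irreducible component of $B_r(X)$ passing through $\Sigma$.
\end{corollary}
\begin{proof}
The first statement follows from part 3 of Theorem \ref{mainth} and the Lefschetz
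theorem on $(1,1)$-classes. A cycle close to $\Sigma$ lies in a small tubular
neighborhood of it, and has intersection number one with the local holomorphic
transversals. It is therefore locally a graph over $\Sigma$. So it is nonsingular
and isotopic to $\Sigma$, compatibly with the class
$c_1(K_\Sigma)-\pi^*c_1(K_X)$. Thus the image contains a neighborhood of $\Sigma$
in $B_r(X)$ for the classical topology. The image is also Zariski closed, since
the Hitchin map is proper \cite[Theorem 6.11]{Simpson94}.
\end{proof}

\subsection{Two examples}

\noindent{\em A nonsingular cover which fails {\rm (S)}.}
Let $C\to\pp^1$ be the Galois cover with group $G=\langle a,b\rangle\cong(\zz/2)^2$
and local monodromies $a,a,a,b,ab$ at five points $z_1,\ldots,z_5\in\cc$. Choose a
sixth point $z_0$. The quadratic differential
\[
\frac{(z-z_0)\,dz^2}{(z-z_1)\cdots(z-z_5)}
\]
pulls back to a holomorphic one on $C$, whose zeros are the four points over $z_0$
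and are simple. Its square roots form a nonsingular connected curve
$\widetilde C\subset T^*C$. An involution of $C$ fixes in $T^*C$ only the zero
covectors at its fixed points, so $G$ acts freely on $\widetilde C$. The quotient
$D=\widetilde C/G$ has genus two, and has one point $d_0$ over $z_0$. Put
\[
X=(C\times\widetilde C)/G,\qquad \Sigma=(\widetilde C\times\widetilde C)/G\subset
T^*X ,
\]
using the zero covector in the second factor. Then $\Sigma$ is a nonsingular
spectral cover of degree two. Its ramification divisor is the fiber over $d_0$ of
the first projection $\Sigma\to D$.

The diagonal is a section of this projection. Pulling back along the section and
along the projection, we see that $\Sigma$ has a spin local system of rank $m$
exactly when $D-\{d_0\}$ has a local system of rank $m$ with monodromy $-1$ at
$d_0$. That monodromy is a product of commutators, so $m$ must be even. A pair of
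anticommuting matrices gives an example with $m=2$. Hence {\em $m\Sigma$ is
realizable if and only if $m$ is even}.

\medskip

\noindent{\em A cover which fails {\rm (I)}.}
Here we follow the idea of \cite{BdO}. Let $A$ be an abelian threefold. Use
translates of fixed linear coordinates $t_1,t_2,t_3$ at its $64$ points of order
dividing two. Take a sufficiently ample totally symmetric line bundle. Among its
odd sections whose $3$-jet at each of these points is a multiple of
$t_3-t_1^3-t_2^3$, choose a general one. Its zero locus $A'$ is a nonsingular
surface. The form $\alpha=dt_3|_{A'}$ is odd, and it has isolated zeros because the
Gauss map of $A'$ is finite.

Let $L$ be the blowup of $A'$ at the $64$ points, and put $X=L/\{\pm1\}$. In the
chart $t_1=z$, $t_2=zu$, the coordinates on $X$ are $x=z^2$ and $u$. We have
$t_3=z^3\phi(x,u)$ with $\phi(0,u)=1+u^3$, so
\[
\alpha=z\left(\tfrac32\phi+x\phi_x\right)dx+z^3\phi_u\,du .
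\]
The other chart is symmetric. Thus $\alpha$ defines a map $\iota:L\to T^*X$. It is
injective outside a finite set, and it fails to be an immersion at exactly three
points of each exceptional curve. Its image $\Sigma$ satisfies Hypothesis
\ref{mainhyp} but not (I). Hence {\em no multiple of $\Sigma$ is realizable}.

\subsection{More singular covers}\label{remaining}

Hypothesis \ref{mainhyp} cannot be dropped from part 2 of Theorem \ref{mainth}. For
instance, a spectral curve with a cusp is realizable. So is its pullback to a
product of two curves, although the normalization is not immersed.

When $\Sigma$ is singular along a divisor, the graded sheaf of Section
\ref{sec-nec} still exists, but its Higgs field may have poles along that divisor.
When $L$ is singular in codimension two, Proposition \ref{grr} acquires local terms
which depend on the sheaf. In both cases a criterion would have to include local
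data at the singularities, and we have not obtained one.

\end{document}
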